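\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theo}[proposition]{Theorem}

\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}
\title[Quasi-invariance by integration by parts]{A short proof of the quasi-invariance of gaussian measures for BBM type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Tzvetkov's theorem on the quasi-invariance of gaussian measures under the generalized BBM flow. It rests on one deterministic cubic estimate and one integration by parts, and it uses no approximation of the dynamics. It also gives the density of the transported measure.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
A measure is quasi-invariant under a map when its push-forward has a density with respect to it. In \cite{Tz}, Tzvetkov proved this property for gaussian measures of arbitrarily high regularity under the flow of a generalized BBM equation, in a range not covered by the theorems of Cameron--Martin \cite{CM} and Ramer \cite{Ra}. His proof, like the later ones we know, follows the measure along a sequence of truncated flows and then passes to the limit.

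The purpose of this note is to show that one can work with the true flow throughout. The equation is a smooth ODE on a Sobolev space of full measure, and on this space the gaussian divergence of the vector field is a continuous cubic form. Quasi-invariance then follows by differentiating one integral in time.

\subsection{The model and the measures}
Let $\gamma>1$. On the torus $\R/2\pi\Z$, we study the real solutions with zero mean of
\begin{equation}\label{BBM}
\partial_t u+\partial_t|D_x|^\gamma u+\partial_x u+\partial_x(u^2)=0\,.
\end{equation}
The case $\gamma=2$ is the equation of Benjamin, Bona and Mahony \cite{BBM}. We write \eqref{BBM} as
\begin{equation}\label{ODE}
\partial_t u=X(u),\qquad X(u)=L(u+u^2),\qquad L=-(1+|D_x|^\gamma)^{-1}\partial_x\,.
\end{equation}
It has a global flow $\Phi(t)$ on the Sobolev space $H^r$ of zero mean functions, for every $r\geq\gamma/2$ (see Proposition~\ref{flow}). Let $\mu_s$ be the law of
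$$
\varphi_s(x)=\sum_{n\neq 0}\frac{g_n}{|n|^{s+\gamma/2}}\,e^{inx},
$$
where $(g_n)_{n\geq 1}$ are independent standard complex gaussians ($\mathbb E|g_n|^2=1$) and $g_{-n}=\overline{g_n}$. Since $\mathbb E\|\varphi_s\|_{H^r}^2=\sum_{n\geq1}n^{2r-2s-\gamma}$, it is a Borel probability measure on $H^r$ whenever $r<s+\frac{\gamma-1}{2}$, and in particular on $H^s$.

\subsection{Statement of the results}
Here is the main theorem of \cite{Tz}.
\begin{theo}\label{main}
If $\gamma>4/3$ and $s\geq\gamma/2$ is an integer, then $\mu_s$ is quasi-invariant under $\Phi(t)$ for all $t\in\R$.
\end{theo}
We deduce it from a more precise statement. Let $\gamma$ and $s$ be real numbers such that
\begin{equation}\label{range}
\gamma>1,\qquad s>\tfrac12,\qquad 2s+3\gamma>6\,.
\end{equation}
These conditions hold if $\gamma>4/3$ and $s\geq1$. They say exactly that we can fix $\sigma$ with
\begin{equation}\label{sigma}
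\max\Big(s,\ \frac\gamma2,\ \frac{4s+3}{6}\Big)<\sigma<s+\frac{\gamma-1}{2}\,.
\end{equation}
\begin{theo}\label{density}
Assume \eqref{range} and \eqref{sigma}. Then the series \eqref{Q} below defines a continuous real cubic form $Q$ on $H^\sigma$, and for all $t\in\R$ and all Borel sets $A\subset H^\sigma$,
\begin{equation}\label{formula}
\mu_s(\Phi(t)(A))=\int_A\exp\Big(-\int_0^tQ(\Phi(\tau)(u))\,d\tau\Big)\,d\mu_s(u)\,.
\end{equation}
\end{theo}
For $s=1$ and $\gamma\leq2$, condition \eqref{sigma} reads $\frac76<\sigma<\frac{\gamma+1}2$. This is where the number $4/3$ comes from in our argument.

\subsection{Comparison with earlier work}
The proof in \cite{Tz} combines approximation properties of the truncated flows, a change of variables formula for them, an energy estimate obtained by Littlewood--Paley interpolation, a large deviation bound and a Yudovich type argument. For $\gamma>2$ it appeals to Ramer's theorem. Genovese, Luc\`a and Tzvetkov \cite{GLT} added an exponential cut-off to this scheme and reached $1<\gamma\leq2$, $s>\max(\frac\gamma2,\frac{3-\gamma}2)$, with a formula for the density when $s>3/2$. See also Merino \cite{Me} and, for $\gamma=1$, Forlano \cite{Fo}. These works give integrability bounds for the density, which we do not pursue.

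The closest earlier argument is that of Planchon, Tzvetkov and Visciglia \cite{PTV} for the quintic Schr\"odinger equation, revisited by Coe and Tolomeo \cite{CT}. From it we take the idea of localizing to Sobolev balls which are not invariant, so that a deterministic energy estimate of any degree is enough. That argument still needs the truncated flows, uniform bounds for them, a change of variables for each of them, and their convergence. Here all of this is replaced by Proposition~\ref{ibp}, an identity which does not involve time.

The other ideas we use also have precedents. The global theory through a tame estimate and the conservation law is as in \cite{Tz}. The cancellation in the energy estimate is also found there, and its form as a bound on a symmetrized symbol appears in \cite{Fo}. The principle that an integration by parts formula along a vector field leads to \eqref{formula} is classical in the theory of differentiable measures, see Bell \cite{Be1,Be2}, Daletskii--Sokhadze \cite{DS} and Smolyanov--von Weizs\"acker \cite{SW}. On the Wiener space, \eqref{formula} is a formula of Cruzeiro's type \cite{Cr,MZ}. Gibbs measures of Hamiltonian PDE's are studied through the Liouville equation in \cite{ARS}. Our contribution is to observe that for \eqref{BBM} this principle applies directly, in its most elementary form. We prove what we need of it, and no result of the papers cited above is used.

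\subsection{Organization of the paper}
Section~2 constructs the flow and Section~3 estimates $Q$. Section~4 identifies $-Q$ as the divergence of $X$ with respect to $\mu_s$. Both theorems are proved in Section~5. Section~6 is a complement which is not needed for them.

\subsection{Notation}
We write $u=\sum_n\hat u(n)e^{inx}$, and $|D_x|^\gamma$ is the multiplier with symbol $|n|^\gamma$. The space $H^r$ consists of real functions with $\hat u(0)=0$, and its scalar product and norm are
$$
(u,v)_r=\frac12\sum_{n\neq0}|n|^{2r}\hat u(n)\hat v(-n),\qquad \|u\|_r^2=\sum_{n\geq1}n^{2r}|\hat u(n)|^2\,.
$$
Let $E_N$ be the real span of $\cos(nx)$, $\sin(nx)$, $1\leq n\leq N$, and let $\pi_N$ be the $L^2$ orthogonal projector onto $E_N$. Under $\mu_s$, the law of $\pi_Nu$ is a constant multiple of $e^{-\|v\|^2_{s+\gamma/2}}dv$, where $dv$ is a Lebesgue measure on $E_N$. The letter $D$ denotes the Fr\'echet derivative in $u$. Constants $C$ depend only on $\gamma,s,\sigma,r$.

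\section{Construction and properties of the flow}
We use the Cauchy--Lipschitz theorem in the following form (see \cite[Chapter~XIV]{La}). Consider a smooth vector field on a Banach space which, together with its derivative, is bounded on bounded sets. Then maximal solutions exist and are unique, and they can only blow up by leaving every ball. The flow is $C^1$ in time and in the initial datum jointly, and its derivative in the datum solves the linearized equation.

\begin{proposition}\label{flow}
Let $\gamma>1$ and $r\geq\gamma/2$. Then $X$ is a continuous polynomial map of $H^r$ into itself, and \eqref{ODE} generates a group $(\Phi(t))_{t\in\R}$ on $H^r$. The map $(t,u)\mapsto\Phi(t)(u)$ is $C^1$. Both $\Phi(t)(u)$ and $D\Phi(t)(u)$ are bounded on bounded subsets of $\R\times H^r$.
\end{proposition}
\begin{proof}
The symbol of $L$ is bounded by $1$, and $\|\hat u\|_{\ell^1}\leq C\|u\|_{\gamma/2}$ since $\gamma>1$. Hence the inequality $|n|^r\leq2^r(|k|^r+|n-k|^r)$ and Young's inequality give
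\begin{equation}\label{tame}
\|Lu\|_r\leq\|u\|_r,\qquad
\|L(uv)\|_r\leq C\big(\|u\|_r\|v\|_{\gamma/2}+\|u\|_{\gamma/2}\|v\|_r\big)\,.
\end{equation}
Thus $X$ is a continuous polynomial and the Cauchy--Lipschitz theorem applies.

The quadratic form ${\mathcal E}(u)=\int |(1+|D_x|^\gamma)^{1/2}u|^2dx$ is comparable to $\|u\|^2_{\gamma/2}$. We have
$$
D{\mathcal E}(u)X(u)=-2\int u\,\partial_x(u+u^2)\,dx=0
$$
for trigonometric polynomials, and so $D{\mathcal E}(u)X(u)=0$ on $H^r$ by density. A solution with datum $u_0$ therefore satisfies $\|u(t)\|_{\gamma/2}\leq C\|u_0\|_{r}$. By \eqref{tame},
$$
\|\partial_tu(t)\|_r\leq C(1+\|u_0\|_r)\|u(t)\|_r\,.
$$
Gronwall's lemma shows that the solution is global and gives the bound on $\Phi(t)(u_0)$. Applied to the linearized equation $\partial_tw=DX(u(t))w$, it then gives the bound on $D\Phi(t)(u_0)$.
\end{proof}

\section{An energy estimate}
From now on we assume \eqref{range} and \eqref{sigma}. Set
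$$
m(\xi)=\frac{\xi\,|\xi|^{2s+\gamma}}{1+|\xi|^\gamma},\qquad M(n_1,n_2,n_3)=m(n_1)+m(n_2)+m(n_3),
$$
and
\begin{equation}\label{Q}
Q(u)=\frac i3\sum_{n_1+n_2+n_3=0}M(n_1,n_2,n_3)\,\hat u(n_1)\hat u(n_2)\hat u(n_3)\,.
\end{equation}
\begin{proposition}\label{energy}
$Q$ is a continuous real cubic form on $H^\sigma$. In particular it is smooth, and $Q$ and $DQ$ are bounded on bounded sets. Moreover,
\begin{equation}\label{Qid}
Q(v)=2\,(v,X(v))_{s+\gamma/2}\qquad\text{for all } N\geq1,\ v\in E_N\,.
\end{equation}
\end{proposition}
\begin{proof}
For $v\in E_N$,
$$
2\,(v,X(v))_{s+\gamma/2}=i\sum_nm(n)|\hat v(n)|^2+i\sum_{n_1+n_2+n_3=0}m(n_1)\,\hat v(n_1)\hat v(n_2)\hat v(n_3)\,.
$$
The first sum vanishes because $m$ is odd, and symmetrizing the second gives \eqref{Qid}. It remains to prove that
\begin{equation}\label{tri}
\sum_{n_1+n_2+n_3=0}|M(n_1,n_2,n_3)|\prod_{j=1}^3|\hat u_j(n_j)|\leq C\prod_{j=1}^3\|u_j\|_\sigma\,,
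\end{equation}
since $Q$ is then real by \eqref{Qid} and density.

By symmetry, we may restrict the sum to $|n_1|\geq|n_2|\geq|n_3|\geq1$, where $|n_1|\leq2|n_2|$. The function $m$ is odd and $C^1$, with $|m(\xi)|\leq|\xi|^{2s+1}$ and $|m'(\xi)|\leq C|\xi|^{2s}$. Using the mean value theorem, $|n_1+n_2|=|n_3|$ and $\sigma>s$, we get
\begin{align*}
|M(n_1,n_2,n_3)|&\leq|m(n_1)-m(-n_2)|+|m(n_3)|\\
&\leq C|n_1|^s|n_2|^s|n_3|\leq C|n_1|^\sigma|n_2|^\sigma|n_3|^{1+2s-2\sigma}\,.
\end{align*}
We apply the Cauchy--Schwarz inequality first in $n_1$, with $n_3$ fixed, and then in $n_3$. This bounds the sum by
$$
C\|u_1\|_\sigma\|u_2\|_\sigma\|u_3\|_\sigma\Big(\sum_{n\geq1}n^{2+4s-6\sigma}\Big)^{\frac12}\,.
$$
The last series converges because $6\sigma>4s+3$, which proves \eqref{tri}.
\end{proof}

\section{An integration by parts formula}
Let ${\mathcal D}$ be the class of $C^1$ functions $F:H^\sigma\to{\mathbb C}$ with bounded support such that $F$ and $DF$ are bounded.
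\begin{proposition}\label{ibp}
For every $F\in{\mathcal D}$,
$$
\int_{H^\sigma}\big(DF(u)X(u)-Q(u)F(u)\big)\,d\mu_s(u)=0\,.
$$
\end{proposition}
\begin{proof}
The vector field $\pi_NX$ on $E_N$ is divergence free. Indeed, its derivative at $v$ is the map $w\mapsto L\,\pi_N((1+2v)w)$. For the $L^2$ scalar product on $E_N$, this is the product of the skew-symmetric operator $L$ and a symmetric operator, so its trace is zero. Together with \eqref{Qid}, this gives on $E_N$
$$
{\rm div}\Big(F(v)\,e^{-\|v\|^2_{s+\gamma/2}}\,\pi_NX(v)\Big)=G_N(v)\,e^{-\|v\|^2_{s+\gamma/2}},
$$
where
$$
G_N(v)=DF(v)\pi_NX(v)-Q(v)F(v)\,.
$$
The restriction of $F$ to $E_N$ has compact support, so the left hand side has integral zero over $E_N$. In other words,
$$
\int_{H^\sigma}G_N(\pi_Nu)\,d\mu_s(u)=0\,.
$$
The functions $G_N$ are bounded uniformly in $N$, because $X$ and $Q$ are bounded on the support of $F$. Since $X$, $Q$, $F$ and $DF$ are continuous, $G_N(\pi_Nu)$ tends to $DF(u)X(u)-Q(u)F(u)$ for every $u\in H^\sigma$. We conclude by dominated convergence.
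\end{proof}

\section{End of the proof of the main results}
\begin{proof}[Proof of Theorem~\ref{density}]
For $f\in{\mathcal D}$, set
$$
W_t(u)=\int_0^tQ(\Phi(\tau)(u))\,d\tau,\qquad F_t(u)=e^{-W_t(u)}f(\Phi(t)(u))\,.
$$
By Propositions~\ref{flow} and~\ref{energy}, $W_t(u)$ and $F_t(u)$ are $C^1$ in $(t,u)$. Let $t$ range over a bounded interval. The support of $F_t$ is $\Phi(-t)({\rm supp}\,f)$, so it stays in a fixed ball. On this ball $W_t$, $DW_t$ and $D\Phi(t)$ are uniformly bounded. Hence $F_t\in{\mathcal D}$, with bounds which are uniform in $t$.

The group property gives $W_{t+h}(u)=W_h(u)+W_t(\Phi(h)(u))$, and so
$$
F_{t+h}(u)=e^{-W_h(u)}F_t(\Phi(h)(u))\,.
$$
Differentiating at $h=0$, we find
$$
\partial_tF_t(u)=DF_t(u)X(u)-Q(u)F_t(u)\,.
$$
The right hand side is uniformly bounded, and its integral is zero by Proposition~\ref{ibp}. Therefore $\int F_t\,d\mu_s$ does not depend on $t$. If $\nu$ is the image of the measure $e^{-W_t}\mu_s$ under $\Phi(t)$, this says that
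\begin{equation}\label{test}
\int f\,d\nu=\int f\,d\mu_s\qquad\text{for all }f\in{\mathcal D}\,.
\end{equation}

It follows that $\nu=\mu_s$. Indeed, let $\chi\in C_0^\infty(\R)$ be non-negative and equal to $1$ on $[0,1]$, and let $\chi_R(u)=\chi(\|u\|_\sigma^2/R^2)$. Taking $f(u)=\chi_R(u)e^{i(u,v)_\sigma}$ in \eqref{test}, with $v\in H^\sigma$, we see that the finite measures $\chi_R\nu$ and $\chi_R\mu_s$ have the same Fourier transform. As $H^\sigma$ is a separable Hilbert space, they are equal. So $\nu$ and $\mu_s$ agree on the ball of radius $R$, for every $R$. Evaluating $\nu=\mu_s$ on the set $\Phi(t)(A)$ gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $s\geq1$ and $\gamma>4/3$, so \eqref{range} holds and we can choose $\sigma$ as in \eqref{sigma}. The measure $\mu_s$ on $H^s$ is carried by $H^\sigma$. By uniqueness, the flow on $H^s$ restricts to the flow on $H^\sigma$. If $A\subset H^s$ is a Borel set with $\mu_s(A)=0$, then \eqref{formula} at time $-t$ yields
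$$
\mu_s\big(\Phi(t)^{-1}(A)\big)=\mu_s\big(\Phi(-t)(A\cap H^\sigma)\big)=0\,.\qedhere
$$
\end{proof}

\section{Final remarks}
For integers $s\geq1$ and $\gamma>1$, the only case outside \eqref{range} is $s=1$, $\gamma\leq4/3$, where quasi-invariance is due to \cite{GLT}. The same proof covers this case if $H^\sigma$ is replaced by the separable Banach space
$$
B=\{u\in H^1:\ \partial_xu\in L^4\},\qquad\|u\|_B=\|\partial_xu\|_{L^4}\,.
$$
Four points have to be checked.

First, by the theorems of M.~Riesz and Marcinkiewicz \cite{Zy}, Fourier partial sums converge in $L^4$, and multipliers whose symbol has bounded variation on $\Z$ are bounded on $L^4$. So $\pi_N\to{\rm Id}$ strongly on $B$, and $L$ is bounded on $L^4$. By the Leibniz rule and $H^{\gamma/2}\subset L^\infty$, the estimates \eqref{tame}, and hence Proposition~\ref{flow}, hold with $B$ in place of $H^r$.

Second, $\partial_x\pi_N\varphi_1(x)$ is a centered gaussian of variance at most $\sum_{n\neq0}|n|^{-\gamma}$. Thus $\mathbb E\|\pi_N\varphi_1\|_B^4\leq C$, and $\mu_1(B)=1$ by Fatou's lemma.

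Third, writing $m(n)=n^3-n^3/(1+|n|^\gamma)$ and integrating by parts, we find for $v\in E_N$
$$
Q(v)=-\frac1{2\pi}\int\big((\partial_xv)^3+\partial_xv\;\partial_xL(v^2)\big)\,dx\,.
$$
By H\"older's inequality, this extends to a continuous cubic form on $B$.

Finally, $\|u\|_B^4$ is a continuous polynomial on $B$, so the functions $\chi(\|u\|_B^4/R^4)e^{i\ell(u)}$, $\ell\in B^*$, can be used as test functions. Sections~4 and~5 then apply without further change, and \eqref{formula} holds for the Borel subsets of $B$.

\end{document}
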